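\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\lambda}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[A short proof of the $L^4$ bound for typical eigenfunctions]
{A short proof of the $L^4$ bound for typical eigenfunctions on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed surface whose periodic geodesics have measure zero. Sogge and Zelditch proved that every orthonormal basis of Laplace eigenfunctions on $M$ has a density one subsequence with $\|e_\la\|_{L^4(M)}=o(\la^{1/8})$. We give a short proof that needs neither Kakeya--Nikodym estimates nor restriction estimates for geodesics. We bound the $L^4$ norm in terms of the mass that $|e_\la(x)|^2|e_\la(y)|^2$ puts within a fixed distance $\delta$ of the diagonal. This mass is $o(\delta)$ on average, because a non-periodic geodesic can only meet itself transversally.
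\end{abstract}

\maketitle

\section{Introduction}

In this note we simplify the proof of a theorem of Sogge and Zelditch \cite{SZ} on the size of most eigenfunctions of a compact boundaryless Riemannian surface $(M,g)$.

We begin with the background. If $-\Delta_g e_\la=\la^2e_\la$, $\la\ge1$, and $\|e_\la\|_{L^2(M)}=1$, then Sogge's estimates \cite{So88} give
\begin{equation}\label{univ}
\|e_\la\|_{L^4(M)}\le C\la^{1/8}.
\end{equation}
The highest weight spherical harmonics show that the exponent is sharp. On the round sphere \eqref{univ} can even be saturated by a positive proportion of an orthonormal basis, as Han and, independently, Bourgain have shown (see \cite{Han}). The main theorem of \cite{SZ} rules this out under the hypothesis of Duistermaat and Guillemin \cite{DG} that the periodic geodesics have measure zero. In that case every orthonormal basis of eigenfunctions satisfies
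\begin{equation}\label{goal}
\|e_{\la}\|_{L^4(M)}=o(\la^{1/8})\quad\text{along a subsequence of density one.}
\end{equation}

The proof in \cite{SZ} has two substantial parts. One is the Kakeya--Nikodym inequality of Sogge \cite{So11}, which followed work of Bourgain \cite{Bo} and was later refined in \cite{BS}. It reduces \eqref{goal} to a bound for the mass in $\la^{-1/2}$-tubes about geodesics. Its proof requires a bilinear estimate at angles of order $\la^{-1/2}$, where the phase degenerates, and a separate estimate on the tubes. The other part is a restriction estimate for microlocalized long-time spectral operators, uniform over all unit geodesics. It is obtained from the calculus of Fourier integral operators and a compactness argument.

We shall use neither of these. In their place we study the single quantity
\begin{equation}\label{Idef}
I_\delta(f)=\frac1\delta\iint_{d(x,y)\le\delta}|f(x)|^2\,|f(y)|^2\,dV(x)\,dV(y),
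\end{equation}
where $d$ is the Riemannian distance and $\delta$ is small but \emph{independent of $\la$}. For a normalized function, $I_\delta$ is of size $1$ if the mass is spread along a curve, and of size $\delta$ if it is spread over the surface. We show that
$$\|e_\la\|_{L^4(M)}^4\le C\la^{1/2}I_\delta(e_\la)+C_\delta,$$
and that the average of $I_\delta$ over the basis tends to zero with $\delta$. Since $\delta$ is fixed, the only bilinear integrals that occur are nondegenerate ones. Since $I_\delta$ is quadratic in the masses of balls, no supremum over geodesics occurs, and the only long-time input is Egorov's theorem for multiplication operators. What we quote is classical and holds on every surface, the sphere included: the two tools behind \eqref{univ}, and the standard tools behind the quantum ergodicity theorem.

Several ideas are borrowed. The use of a reproducing kernel, sliced along curves, and the separation of diagonal from off-diagonal terms follow H\"ormander \cite{Ho} and Sogge \cite{So11}. The pointwise inequality \eqref{broad} is the simplest case of the broad--narrow argument of Bourgain and Guth \cite{BG}. Hezari and Rivi\`ere \cite{HR} and Sogge \cite{So16} bounded $L^p$ norms by masses of balls. On a surface the bound in \cite{So16} gives a gain when all $\delta$-balls have mass $o(\delta^{3/2})$, whereas for $L^4$ we need only $o(\delta)$, and only in the mean. The time averaging in \S4 is that of Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Sh,Ze,CdV}. For the relation between looping and periodic geodesics, compare \cite{SV}.

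In \S2 we state the theorem and deduce it from the two estimates just described. These are proved in \S3 and \S4, and \S5 records what the argument gives on an arbitrary surface. Constants $C$ depend only on $(M,g)$, and constants $C_\delta$ may also depend on $\delta$.

\section{$L^4$ norms of typical eigenfunctions}

Let $\mu$ be the Liouville probability measure on $S^*M$, and let $\gamma_z$ be the unit speed geodesic with initial data $z\in S^*M$. Let $\mathcal P\subset S^*M$ be the set of periodic points of the geodesic flow. Fix an orthonormal basis $\{e_j\}$ of $L^2(M)$ with $-\Delta_ge_j=\la_j^2e_j$ and $0\le\la_1\le\la_2\le\cdots$, and write $N(\la)=\#\{j:\la_j\le\la\}$.

\begin{theorem}[Sogge--Zelditch]\label{main}
Suppose that $\mu(\mathcal P)=0$. Then
\begin{equation}\label{mean}
\lim_{\la\to\infty}\frac1{N(\la)}\sum_{\la_j\le\la}(1+\la_j)^{-1/2}\|e_j\|^4_{L^4(M)}=0.
\end{equation}
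Moreover, there is a set $S\subset\mathbb N$ with $\#\{j\in S:\la_j\le\la\}/N(\la)\to1$ such that $\|e_j\|_{L^4(M)}=o(\la_j^{1/8})$ as $j\to\infty$ in $S$.
\end{theorem}

The theorem rests on two propositions. The first involves no assumption on the geodesic flow.

\begin{proposition}\label{local}
If $-\Delta_ge_\la=\la^2e_\la$, $\la\ge1$, $\|e_\la\|_{L^2(M)}=1$ and $0<\delta\le1$, then
\begin{equation}\label{localeq}
\|e_\la\|^4_{L^4(M)}\le C\la^{1/2}I_\delta(e_\la)+C_\delta.
\end{equation}
\end{proposition}

\begin{proposition}\label{global}
If $\mu(\mathcal P)=0$, then
$$J(\delta):=\limsup_{\la\to\infty}\frac1{N(\la)}\sum_{\la_j\le\la}I_\delta(e_j)\longrightarrow0\quad\text{as }\delta\to0.$$
\end{proposition}

Let us see that these imply Theorem~\ref{main}. Put $c_j=(1+\la_j)^{-1/2}\|e_j\|_{L^4(M)}^4$. For each fixed $\delta$, \eqref{localeq} gives $c_j\le CI_\delta(e_j)+o(1)$ as $j\to\infty$. So the upper limit of the averages in \eqref{mean} is at most $CJ(\delta)$, and \eqref{mean} follows on letting $\delta\to0$.

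The rest is the usual counting argument. By \eqref{mean}, the positive nonincreasing function
$$\eta(\la)=\sup_{\la'\ge\la}\frac1{N(\la')}\sum_{\la_j\le\la'}c_j$$
tends to zero. Let $S=\{j:c_j\le\eta(\la_j)^{1/2}\}$, so that $c_j\to0$ along $S$. If $j\notin S$ and $\la_j\le\la$, then $c_j>\eta(\la)^{1/2}$. By Chebyshev's inequality there are at most $\eta(\la)^{1/2}N(\la)$ such $j$, and so $S$ has density one. \qed

\section{$L^4$ norms and mass near the diagonal}

This section contains the proof of Proposition~\ref{local}. We first state the two standard tools from the proof of \eqref{univ}. Let $P=\sqrt{-\Delta_g}$.

The first is the short-time parametrix (\cite[Lemma 5.1.3]{So93}; see also \cite{BGT}). There are a number $\rho>0$, less than half the injectivity radius, and a function $\chi\in\mathcal S(\R)$ with $\chi(0)=1$ such that, for $\la\ge1$, the kernel of $\chi(P-\la)$ is $\la^{1/2}e^{i\la d(x,y)}a_\la(x,y)+O(1)$. Here the $a_\la$ are bounded in $C^\infty(M\times M)$ and vanish unless $\rho/2\le d(x,y)\le\rho$. Since $\chi(P-\la)e_\la=e_\la$, we have, uniformly in $x$,
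\begin{equation}\label{repro}
e_\la(x)=\la^{1/2}\int_Me^{i\la d(x,y)}a_\la(x,y)e_\la(y)\,dV(y)+O(1).
\end{equation}

The second is the pair of oscillatory integral estimates in \cite[Theorems 1.1 and 1.2]{Ho} (see also \cite[Chapter 2]{So93}). Let
$$Wh(x)=\int_{\R^m}e^{i\la\phi(x,s)}a(x,s)h(s)\,ds,\qquad x\in\R^n,$$
with $a\in C_0^\infty$ and with $\phi$ real and smooth near $\operatorname{supp}a$. Then
\begin{align}
\|Wh\|_2&\lesssim\la^{-n/2}\|h\|_2&&\text{if }n=m,\ \det(\partial_x\partial_s\phi)\ne0,\label{L2}\\
\|Wh\|_6&\lesssim\la^{-1/3}\|h\|_2&&\text{if }n=2,\ m=1,\ \det(\partial_s\nabla_x\phi,\partial_s^2\nabla_x\phi)\ne0,\label{L6}
\end{align}
the conditions being imposed on $\operatorname{supp}a$. The constants are uniform when $a$ and $\phi$ are bounded in $C^\infty$, the supports stay in a fixed compact set, and the determinant is bounded away from zero. In the situation of \eqref{L6} we also have $\|Wh\|_2\lesssim\la^{-1/2}\|h\|_2$: use a partition of unity, freeze one of $x_1,x_2$, and apply \eqref{L2} with $n=1$. In that situation H\"older's inequality therefore gives
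\begin{equation}\label{L4}
\|Wh\|_4\lesssim\la^{-3/8}\|h\|_2.
\end{equation}

We now localize \eqref{repro} near a pair $(x_0,y_0)$ with $\rho/2\le d(x_0,y_0)\le\rho$. Use normal coordinates centered at $x_0$, write $y=(r\cos s,r\sin s)$, and put $\phi(x,r,s)=d(x,y)$. The differential of $\phi$ in $x$ has length one, so
$$\nabla_x\phi=-G(x)\begin{pmatrix}\cos\theta\\ \sin\theta\end{pmatrix},\qquad G=(g_{jk})^{1/2},$$
for a smooth angle $\theta=\theta(x,r,s)$ with $\theta(0,r,s)=s$. Hence we can choose a small disc $X$ about $x_0$, and a small square $Y$ of side at most $1$ in the $(r,s)$-plane about $y_0$, such that
\begin{equation}\label{angle}
|\partial_s\theta-1|\le\tfrac14,\qquad|\partial_r\theta|\le\tfrac14\qquad\text{on }X\times Y.
\end{equation}
Let a prime denote evaluation at $(x,r',s')$. Differentiating the formula for $\nabla_x\phi$, we find
\begin{align}
\det(\partial_s\nabla_x\phi,\partial_s^2\nabla_x\phi)&=\det G\cdot(\partial_s\theta)^3,\label{det1}\\
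\det(\partial_s\nabla_x\phi,\partial_{s'}\nabla_x\phi')&=\det G\cdot\partial_s\theta\cdot\partial_{s'}\theta'\cdot\sin(\theta'-\theta).\label{det2}
\end{align}

By a finite partition of unity, independent of $\la$ and $\delta$, the integral term in \eqref{repro} is a sum of functions of the form
$$u(x)=\la^{1/2}\iint e^{i\la\phi(x,r,s)}a(x,r,s)f(r,s)\,ds\,dr.$$
Here $f$ equals $e_\la$ on $Y$ and vanishes elsewhere. The amplitude $a$, which includes the Jacobian, is bounded in $C^\infty$ and supported in a fixed compact subset of $X\times Y$.

For $0<\delta\le1$, cut $Y$ into the pieces
$$Q_{kl}=Y\cap\bigl([k\delta,(k+1)\delta)\times[l\delta,(l+1)\delta)\bigr).$$
Each index takes at most $C/\delta$ values. Let $f_{kl}=\mathbf 1_{Q_{kl}}f$ and $m_{kl}=\|f_{kl}\|_2^2\le C$, and let $u_{kl}$ be the contribution of $f_{kl}$ to $u$. We claim that
\begin{align}
\|u_{kl}\|_4^4&\le C\la^{1/2}\delta^2m_{kl}^2,\label{diag}\\
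\|u_{kl}u_{kl'}\|_2&\le C_\delta\qquad\text{if }|l-l'|\ge2.\label{off}
\end{align}

By \eqref{angle} and \eqref{det1}, we can apply \eqref{L4} for each fixed $r$. The inequalities of Minkowski and Schwarz then give \eqref{diag}:
$$\|u_{kl}\|_4\le C\la^{1/8}\int_{k\delta}^{(k+1)\delta}\|f_{kl}(r,\cdot)\|_2\,dr\le C\la^{1/8}(\delta m_{kl})^{1/2}.$$

To prove \eqref{off}, fix a smooth function $\beta$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$. Since $|s-s'|\ge\delta$ on $Q_{kl}\times Q_{kl'}$, the product $u_{kl}u_{kl'}$ is the integral over $r,r'\in[k\delta,(k+1)\delta)$ of
$$\la\iint e^{i\la(\phi+\phi')}\,a\,a'\,\beta\Bigl(\frac{s-s'}\delta\Bigr)f_{kl}(r,s)f_{kl'}(r',s')\,ds\,ds'.$$
On the support of this amplitude $|s-s'|\ge\delta/2$, while $|r-r'|\le\delta$. So \eqref{angle} gives $\delta/8\le|\theta-\theta'|\le3/2$. The mixed Hessian of $\phi+\phi'$ in $x$ and $(s,s')$ has determinant \eqref{det2}, which is therefore at least $\delta/C$ in absolute value. By \eqref{L2} with $n=2$, the displayed function has $L^2$ norm at most $C_\delta\|f_{kl}(r,\cdot)\|_2\|f_{kl'}(r',\cdot)\|_2$. Integrating in $r$ and $r'$ gives \eqref{off}.

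It remains to add up the pieces. Given $x$ and $k$, let $l^*$ maximize $|u_{kl}(x)|$. Then, at $x$,
\begin{equation}\label{broad}
\Bigl|\sum_lu_{kl}\Bigr|\le3|u_{kl^*}|+\sum_{|l-l^*|\ge2}|u_{kl}u_{kl^*}|^{1/2}.
\end{equation}
Taking fourth powers, and using H\"older's inequality for the sum over $k$, we obtain
$$|u|^4\le C\delta^{-3}\sum_k\Bigl|\sum_lu_{kl}\Bigr|^4\le C\delta^{-3}\sum_{k,l}|u_{kl}|^4+C_\delta\sum_k\sum_{|l-l'|\ge2}|u_{kl}u_{kl'}|^2.$$
By \eqref{diag} and \eqref{off}, this implies
$$\|u\|_4^4\le C\la^{1/2}\delta^{-1}\sum_{k,l}m_{kl}^2+C_\delta.$$
As subsets of $M$, the $Q_{kl}$ are disjoint and have diameter at most $C_0\delta$, where $C_0\ge1$ is a constant valid for all the patches. Hence $\delta^{-1}\sum m_{kl}^2\le CI_{C_0\delta}(e_\la)$. Summing over the patches and replacing $\delta$ by $\delta/C_0$ yields \eqref{localeq}. \qed

\section{Average mass near the diagonal}

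We turn to Proposition~\ref{global}. We use the following classical facts (see \cite{CdV,So14}). Egorov's theorem says that, for real $\psi\in C^\infty(M)$ and $T>0$,
$$A=\frac1T\int_0^Te^{itP}\psi\,e^{-itP}\,dt$$
is a classical pseudodifferential operator of order zero, whose principal symbol on $S^*M$ is $\psi^T(z)=T^{-1}\int_0^T\psi(\gamma_z(t))\,dt$. If $B$ is any classical operator of order zero, with principal symbol $b$, then
$$\Tr\bigl(Be^{\Delta_g/\la^2}\bigr)=\frac{\Vol(M)}{4\pi}\la^2\Bigl(\int_{S^*M}b\,d\mu+o(1)\Bigr),\qquad\la\to\infty.$$
Finally, $N(\la)\sim\Vol(M)\la^2/4\pi$.

Since $\langle\psi e_j,e_j\rangle=\langle Ae_j,e_j\rangle$, we have
$$\sum_{\la_j\le\la}\langle\psi e_j,e_j\rangle^2\le\sum_{\la_j\le\la}\|Ae_j\|_2^2\le3\Tr\bigl(A^*Ae^{\Delta_g/\la^2}\bigr),$$
and consequently
\begin{equation}\label{var}
\limsup_{\la\to\infty}\frac1{N(\la)}\sum_{\la_j\le\la}\langle\psi e_j,e_j\rangle^2\le3\int_{S^*M}(\psi^T)^2\,d\mu.
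\end{equation}

Let $\{x_\nu\}$ be a maximal $\delta$-separated subset of $M$. Choose smooth functions $0\le\psi_\nu\le1$, equal to $1$ on the closed ball of radius $2\delta$ about $x_\nu$ and supported in the ball of radius $3\delta$. The balls of radius $\delta$ cover $M$, and those of radius $3\delta$ have bounded overlap, so
$$\mathbf 1_{\{d(x,y)\le\delta\}}\le\sum_\nu\psi_\nu(x)\psi_\nu(y)\le C\,\mathbf 1_{\{d(x,y)\le6\delta\}}.$$
The first inequality gives $I_\delta(e_j)\le\delta^{-1}\sum_\nu\langle\psi_\nu e_j,e_j\rangle^2$. We apply \eqref{var} to each of the finitely many $\psi_\nu$, write $(\psi_\nu^T)^2$ as a double integral, and use the second inequality. For every $T>0$ this gives
\begin{equation}\label{Jbound}
J(\delta)\le\frac C{T^2}\int_{S^*M}\int_0^TF_\delta(z,s)\,ds\,d\mu(z),
\end{equation}
where
$$F_\delta(z,s)=\delta^{-1}\bigl|\{t\in[0,T]:d(\gamma_z(s),\gamma_z(t))\le6\delta\}\bigr|.$$

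What is left is elementary geometry. Geodesic arcs of length $\rho$ are minimizing. So the set defining $F_\delta$ meets each interval of length $\rho$ in a set of diameter at most $12\delta$, and
\begin{equation}\label{dom}
F_\delta(z,s)\le12(1+T/\rho).
\end{equation}

Now let $z\notin\mathcal P$ and $\gamma=\gamma_z$, and suppose that $\gamma(s)=\gamma(t)$ with $s\ne t$. We cannot have $\dot\gamma(s)=\dot\gamma(t)$, since $\gamma$ is not periodic. Nor can we have $\dot\gamma(s)=-\dot\gamma(t)$, for then $\gamma(s+\tau)=\gamma(t-\tau)$ for all $\tau$, and $\dot\gamma$ would vanish at $(s+t)/2$. So the crossing is transversal. By the inverse function theorem such pairs $(s,t)$ are isolated, and hence countable.

Thus, for all but countably many $s$, the geodesic passes through $\gamma(s)$ only at time $s$. For such $s$, the distance $d(\gamma(s),\gamma(t))$ has a positive lower bound on the compact set $\{t\in[0,T]:|t-s|\ge\rho\}$, and it equals $|t-s|$ when $|t-s|\le\rho$. Hence $F_\delta(z,s)\le12$ for all sufficiently small $\delta$.

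Since $\mu(\mathcal P)=0$, we have shown that $\limsup_{\delta\to0}F_\delta\le12$ almost everywhere on $S^*M\times[0,T]$. By \eqref{dom} we may apply the reverse Fatou lemma in \eqref{Jbound}, which gives
$$\limsup_{\delta\to0}J(\delta)\le C/T.$$
As $T$ is arbitrary, this proves Proposition~\ref{global} and completes the proof of Theorem~\ref{main}. \qed

\section{Other surfaces}

The hypothesis $\mu(\mathcal P)=0$ entered only in the last paragraph. If $z\in\mathcal P$ has least period $L(z)$, the crossings with $t-s\notin L(z)\mathbb Z$ are still transversal. The same reasoning then gives $\limsup_{\delta\to0}F_\delta(z,s)\le12(1+T/L(z))$ for all but countably many $s$. So on every closed surface, and for every orthonormal basis of eigenfunctions,
$$\limsup_{\la\to\infty}\frac1{N(\la)}\sum_{\la_j\le\la}(1+\la_j)^{-1/2}\|e_j\|_{L^4(M)}^4\le C\int_{\mathcal P}\frac{d\mu(z)}{L(z)}.$$
The examples in \cite{Han} show that the left side can be positive on the round sphere.

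\end{document}
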